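\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\pd{\partial} \def\nb{\nabla} \def\gm{\gamma} \def\om{\omega} \def\kp{\kappa} \def\fr{\frac}
\def\hg{{\hat g}} \def\cD{{\cal D}} \def\cS{{\cal S}} \def\cH{{\cal H}} \def\cO{{\cal O}}
\def\tr{{\rm tr}\,}
\newcommand{\no}[1]{:\!#1\!:}

\begin{document}

\begin{titlepage}
\vspace{5mm}
\begin{center}
{\Large\bf Background Free Higher Derivative Operators in 4D Quantum Gravity on Arbitrary Curved Backgrounds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
Hamada constructed operators representing the powers $R^m$ of the scalar curvature in the Riegert model of 4D quantum gravity. They live on flat space and are invariant under the 15 conformal gauge transformations. We extend them, in closed form and exactly in the Riegert coupling, to every Riemannian background, with invariance under all Weyl rescalings of that background. We then show that every local curvature invariant has such a quantum counterpart. In general it contains powers of the undifferentiated Riegert field, because of a logarithmic anomaly whose leading term we compute from the Bach and Bel--Robinson tensors. Among polynomials in the Ricci tensor, the anomaly is absent precisely for linear combinations of the $R^m$ and the elementary symmetric functions $\sigma_2,\sigma_3,\sigma_4$ of the Schouten tensor.
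\end{abstract}
\end{titlepage}

\section{Introduction}

The observables of 2D quantum gravity are fixed by the requirement that they do not depend on the background metric used to quantize the Liouville field \cite{ddk}. Every surface is locally conformally flat, so this requirement can be analyzed in flat conformal field theory (CFT). In four dimensions flat space tests only a small part of it. The conformal group is finite dimensional, and most metrics are not conformally flat.

The four dimensional model \cite{riegert,am,hs} starts from $g_{\mu\nu}=e^{2\phi}\hg_{\mu\nu}$ and quantizes $\phi$ with the Riegert--Wess--Zumino action, whose coefficient is $b_1>4$. We include the traceless mode in $\hg_{\mu\nu}$, which is thus an arbitrary metric. An operator is background free if it is generally covariant and invariant under
\begin{equation}
 \hg_{\mu\nu}\to e^{2\om}\hg_{\mu\nu},\qquad \phi\to\phi-\om
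 \label{weyl}
\end{equation}
for every function $\om$. For flat $\hg$ and the rescalings induced by conformal Killing vectors, this reduces to the Becchi--Rouet--Stora--Tyutin (BRST) condition of \cite{h1}. The main result of that paper is that
\begin{equation}
 \no{e^{\gm\phi}\Big(\pd^2\phi+\fr{\gm}{h_\gm}\pd_\mu\phi\,\pd^\mu\phi\Big)^m},
 \qquad h_\gm\equiv\gm-\fr{\gm^2}{4b_1}=4-2m ,
 \label{hamada}
\end{equation}
satisfies the BRST condition. This operator represents $\sqrt g R^m$.

Physical states, and the case $m=1$, have also been studied on $R\times S^3$ \cite{amm,hh,h2}; see \cite{review} for a review. That background is again conformally flat. The exponential $e^{\gm\phi}$ has been treated on the sphere in any even dimension \cite{lo}, and rigorously on a large class of closed manifolds \cite{dhks}. As far as we know, operators with derivatives have not been constructed exactly on a general background.

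In this paper we obtain the following results.
\begin{enumerate}
\item[(I)] For every $m$, the operator (\ref{hamada}) extends to a background free operator on all Riemannian metrics. The extension is given explicitly in (\ref{Rm}).
\item[(II)] Background free operators with $l$ derivatives, on the branch of the Riegert charge that has a classical limit, correspond one to one to classical curvature invariants with $l$ derivatives. In particular every flat BRST invariant scalar on this branch extends. The extension contains at most $l/4$ powers of $\phi$ outside the exponential.
\item[(III)] For a homogeneous polynomial of degree $m$ in the Ricci tensor, these powers can be avoided if and only if the polynomial is a combination of $R^m$ and $\sigma_m(S)$, where $S$ is the Schouten tensor. For $m\ge5$ only $R^m$ remains.
\end{enumerate}
The results are exact in $b_1$ and hold to all orders in the traceless mode, treated as an external field.

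Several of our tools are known. We use the local normal ordering of Hollands and Wald \cite{hw}. Pinamonti \cite{pinamonti} studied its conformal covariance for the conformally coupled scalar, and noted that the scale in the logarithm matters for operators with derivatives. Weyl covariant substitutes for the geodesic distance arise from the ambient metric \cite{fg,psw,dku}, and our function $\Lambda$ is an elementary finite order version of them. The Bach tensor is familiar as an obstruction to curving flat conformally invariant differential operators \cite{graham}.

Section 2 formulates the invariance condition. Section 3 treats the cosmological term and introduces $\Lambda$. Sections 4, 5 and 6 prove (I), (II) and (III), respectively. Section 7 discusses correlation functions, and Section 8 concludes. Two geometric computations are placed in the appendices.

We work in Euclidean signature. Derivatives, contractions and curvatures refer to $\hg$, and $R_{1212}>0$ on a sphere. The Weyl tensor is $C_{\mu\nu\lambda\sigma}$, with square $C^2$. The Schouten, Cotton and Bach tensors are
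\begin{gather*}
 S_{\mu\nu}=\tfrac12\big(R_{\mu\nu}-J\hg_{\mu\nu}\big),\qquad J=S^\mu{}_\mu=R/6,\\
 Y_{\mu\nu\lambda}=\nb_\lambda S_{\mu\nu}-\nb_\nu S_{\mu\lambda},\qquad
 B_{\mu\nu}=\nb^\lambda Y_{\mu\nu\lambda}+S^{\lambda\sigma}C_{\mu\lambda\nu\sigma}.
\end{gather*}
Both $Y$ and $B$ are traceless. We write $S(\xi,\xi)=S_{\mu\nu}\xi^\mu\xi^\nu$, and similarly for other tensors.

\section{Ward Identity Imposing Background Independence}

The action is
\begin{gather}
 S_{\rm RWZ}(\phi,\hg)=\fr{b_1}{(4\pi)^2}\int d^4x\sqrt{\hg}\,
 \Big\{2\phi\Delta_4\phi+\Big(G_4-\fr23\nb^2R\Big)\phi\Big\},\nonumber\\
 \Delta_4=\nb^4+\nb_\mu\big(4S^{\mu\nu}-2J\hg^{\mu\nu}\big)\nb_\nu ,
\end{gather}
where $G_4$ is the Euler density and $\sqrt{\hg}\Delta_4$ is Weyl invariant.

For nearby points let $z(t)$, $|t|\le\fr12$, be the geodesic from $y$ to $x$. Its length is $d$, and $\xi=\dot z(0)$, so that $\xi^2=d^2$. The propagator $G$ differs by a smooth function from
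\begin{equation}
 H(x,y)=-\fr1{4b_1}\,U(x,y)\log d^2 .
 \label{H}
\end{equation}
Only the Taylor series of $U$ on the diagonal will be needed. We show in Appendix A that it is local and Weyl invariant, and that
\begin{equation}
 U=1+u(\xi)+O(d^5),\qquad u(\xi)=\fr1{360}T(\xi)+\fr1{240}\,\xi^2B(\xi,\xi).
 \label{U}
\end{equation}
Here
\begin{equation}
 T(\xi)=C_{\alpha\mu\beta\nu}C^\alpha{}_\lambda{}^\beta{}_\sigma\,\xi^\mu\xi^\nu\xi^\lambda\xi^\sigma-\fr1{16}C^2(\xi^2)^2
 \label{T}
\end{equation}
is a harmonic quartic form, proportional to the Bel--Robinson tensor. On flat space $U=1$.

We consider expressions $F(\hg,\phi)$ that are finite sums of terms $\phi^je^{\gm\phi}$ times a complete contraction of derivatives of $\phi$, the curvature and its derivatives. The number $\gm$ is the Riegert charge. The level $l$ is the total number of derivatives, with the curvature counting two. We call $F$ \emph{logarithm free} if only $j=0$ occurs. The operator $\no{F}$ is defined by Wick's theorem, using $G-H$ for contractions inside $F$.

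For a function $\om$ and a smooth symmetric function $k(x,y)$, put
\begin{equation}
 \pd_\om=\int d^4x\,\om(x)\fr{\delta}{\delta\phi(x)},\qquad
 \cD[k]=\fr12\int d^4x\,d^4y\,k(x,y)\fr{\delta^2}{\delta\phi(x)\delta\phi(y)} .
\end{equation}
On a local expression these are mutually commuting differential operators in $\phi,\nb\phi,\dots$. We write $\pd_\phi$ for $\pd_\om$ with $\om=1$.

Normal ordering $F$ with $H+k$ is the same as normal ordering $e^{-\cD[k]}F$ with $H$. Let $d_\om$ be the distance of $e^{2\om}\hg$. The transformation (\ref{weyl}) then sends $\sqrt{\hg}\no{F}$ to $\sqrt{\hg}\no{W_\om F}$, where
\begin{equation}
 (W_\om F)(\hg,\phi)=e^{4\om}\exp\Big(\fr1{4b_1}\cD\big[U\log(d_\om^2/d^2)\big]\Big)F(e^{2\om}\hg,\phi-\om).
 \label{W}
\end{equation}
Since $U$ is invariant, $W_\om W_{\om'}=W_{\om+\om'}$.

A geodesic is stationary, so the first variation of $\log d^2$ is $2\bar\om$, with $\bar\om(x,y)=\int dt\,\om(z(t))$. Integrating this along $e^{2\tau\om}\hg$ shows that $\log(d_\om^2/d^2)$ is smooth. The condition $W_\om F=F$ for all $\hg$ and $\om$ is equivalent to the Ward identity
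\begin{equation}
 \delta_\om F\equiv\Big(4\om+\delta^{\hg}_\om-\pd_\om+\fr1{4b_1}\cD[2U\bar\om]\Big)F=0 ,
 \label{ward}
\end{equation}
where $\delta^{\hg}_\om$ is the variation $\delta\hg=2\om\hg$ at fixed $\phi$. For constant $\om$ and level $l$ it reads
\begin{equation}
 K_0F\equiv\Big(4-l-\pd_\phi+\fr1{4b_1}\pd_\phi^2+\fr1{2b_1}\cD[U-1]\Big)F=0 .
 \label{K0}
\end{equation}

On flat space a conformal Killing vector $\zeta$ induces the rescaling $\om=\pd\cdot\zeta/4$, which is at most linear in $x$. For these $\om$, (\ref{ward}) says that $\no{F}$ is a primary scalar of dimension four. This is the BRST condition of \cite{h1}.

Throughout, the charge at level $l$ and the constant $\kp$ are
\begin{equation}
 \gm=2b_1\Big(1-\sqrt{1-\fr{4-l}{b_1}}\Big),\qquad \kp=1-\fr{\gm}{4b_1}.
 \label{charge}
\end{equation}
Thus $h_\gm=\kp\gm=4-l$. Because $b_1>4$, we have $\gm<2b_1$ and $\kp>1/2$.

\section{Cosmological Constant Term and Point Splitting}

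For $F=e^{\gm\phi}$, only the value of $2U\bar\om$ on the diagonal enters (\ref{ward}). We get $\delta_\om F=(4-h_\gm)\om F$, which is the known result that the cosmological term is background free when $h_\gm=4$.

Derivatives probe the neighborhood of the diagonal. On flat space with linear $\om$ one has $2U\bar\om=\om(x)+\om(y)$. Since $\cD[\om(x)+\om(y)]=\pd_\om\pd_\phi$, a logarithm free $F$ of charge $\gm$ satisfies
\begin{equation}
 \Big(-\pd_\om+\fr1{4b_1}\cD[\om(x)+\om(y)]\Big)F=-\kp\,\pd_\om F .
 \label{shift}
\end{equation}
The quantum correction then only rescales the shift of $\phi$. This explains the factor $\gm/h_\gm=1/\kp$ in (\ref{hamada}).

To use (\ref{shift}) in general, we need a replacement for $\log d^2$ whose variation is as close as possible to $\om(x)+\om(y)$. We take $\Lambda=\log d^2+L$, with
\begin{equation}
 L=-\int_{-1/2}^{1/2}dt\,\Big(\fr14-t^2\Big)S(\dot z,\dot z)
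 +\fr1{360}\Big\{\xi^2S_{\mu\lambda}S^\lambda{}_\nu\xi^\mu\xi^\nu-2S(\xi,\xi)^2\Big\}.
 \label{L}
\end{equation}
The last term is evaluated at the midpoint. In Appendix B we show that
\begin{equation}
 \delta^{\hg}_\om\Lambda=\om(x)+\om(y)+\fr1{60}\,\xi^2\,Y(\xi,\xi,\nb\om)+O(d^5).
 \label{dLambda}
\end{equation}

Quartic forms in $\xi$ decompose as $\cH_4\oplus\xi^2\cH_2\oplus\mathbb R(\xi^2)^2$, where $\cH_n$ denotes the harmonic polynomials of degree $n$. The summands are irreducible and inequivalent under $SO(4)$. They are orthogonal for the product $(q,q')=q_{\mu\nu\lambda\sigma}q'^{\mu\nu\lambda\sigma}$ of the symmetric coefficient tensors. The fact we shall use is that the quartic terms in both (\ref{U}) and (\ref{dLambda}) lie in $\cH_4\oplus\xi^2\cH_2$.

\section{Integer Power of Ricci Scalar Curvature}

The Schouten tensor of the metric $e^{2\phi/\kp}\hg$ is
\begin{equation}
 \cS_{\mu\nu}=S_{\mu\nu}-\fr1\kp\nb_\mu\nb_\nu\phi
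 +\fr1{\kp^2}\Big(\nb_\mu\phi\nb_\nu\phi-\fr12\hg_{\mu\nu}(\nb\phi)^2\Big).
\end{equation}
It is annihilated by $\delta^{\hg}_\om-\kp\pd_\om$. Let $f(A)$ be a rotation invariant polynomial of a symmetric matrix, homogeneous of degree $m$, and take $l=2m$. We consider
\begin{equation}
 F_f=\exp\Big(\fr1{4b_1}\cD[L]\Big)\,e^{\gm\phi}f(\cS),
 \label{Ff}
\end{equation}
with indices contracted by $\hg$. The exponential series terminates because $L=O(d^2)$.

We move $\delta_\om$ through the exponential. Its commutator with $\cD[L]$ is $\cD[\delta^{\hg}_\om L]$, so the kernel $2U\bar\om$ in (\ref{ward}) is replaced by
\begin{gather*}
 \delta^{\hg}_\om\Lambda+2(U-1)\bar\om=\om(x)+\om(y)+q(\xi)+O(d^5),\\
 q(\xi)=\fr1{60}\xi^2Y(\xi,\xi,\nb\om)+2\om\,u(\xi).
\end{gather*}
By (\ref{shift}), all terms other than $q$ and the remainder combine into
\[
 \big(4\om+\delta^{\hg}_\om-\kp\pd_\om\big)e^{\gm\phi}f(\cS)=(4-2m-\kp\gm)\,\om\,e^{\gm\phi}f(\cS)=0 .
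\]
The function $f(\cS)$ contains at most second derivatives of $\phi$. A contraction therefore differentiates the kernel at most four times, and the remainder does not contribute. A quartic form contributes only to the contraction of two second derivatives:
\begin{equation}
 \cD[q]\,e^{\gm\phi}f(\cS)=\fr{12}{\kp^2}\,e^{\gm\phi}\big(q,f''(\cS)\big),
 \label{Dq}
\end{equation}
where $f''(A)$ is the quartic form
\[
 f''(A;\xi)=\fr{d^2}{ds^2}f(A+s\,\xi\xi^T)\Big|_{s=0}.
\]
Since $q\in\cH_4\oplus\xi^2\cH_2$, we conclude that $F_f$ is background free whenever
\begin{equation}
 f''(A;\xi)=(\xi^2)^2\,\tilde f(A)
 \label{cond}
\end{equation}
for some polynomial $\tilde f$.

The function $f=(\tr A)^m$ satisfies (\ref{cond}), because $\tr\xi\xi^T=\xi^2$. We normalize it as $(-\kp\,\tr A)^m$ and put $v_\mu=\nb_\mu\phi$, $\rho=\nb^2\phi$. The coincidence limits of $L$ in Appendix B give
\begin{equation}
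 \boxed{\;{\cal P}^{[m]}=\;\no{\exp\Big(\fr{\cD_L}{4b_1}\Big)\,e^{\gm\phi}X^m},\qquad
 X=\rho+\fr1\kp\,v^2-\kp J\;}
 \label{Rm}
\end{equation}
where
\begin{align}
 \cD_L&=\fr16S_{\mu\nu}\fr{\pd^2}{\pd v_\mu\pd v_\nu}
 +\Big(\fr16\nb_\mu J\fr{\pd}{\pd v_\mu}-\fr{\gm}{3}J\Big)\fr{\pd}{\pd\rho}
 +\fr12\Theta\fr{\pd^2}{\pd\rho^2},\nonumber\\
 \Theta&=\fr1{15}\nb^2J+\fr{22}{45}S_{\mu\nu}S^{\mu\nu}+\fr8{45}J^2 .
 \label{DL}
\end{align}
Thus \emph{$\sqrt{\hg}\,{\cal P}^{[m]}$ is invariant under (\ref{weyl}) for every metric, every $\om$ and every $m$.} It equals (\ref{hamada}) on flat space and tends to $\sqrt g(-R(g)/6)^m$ as $b_1\to\infty$. This proves (I).

For $m=1$ we have $\kp\gm=2$, and the operator is
\begin{equation}
 {\cal P}^{[1]}=\;\no{e^{\gm\phi}\Big\{\nb^2\phi+\fr\gm2(\nb\phi)^2-\Big(\fr2\gm+\fr{\gm}{24b_1}\Big)J\Big\}} .
\end{equation}
For $m=2$ we have $\gm=0$ and $\kp=1$, and it is
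\begin{equation}
 {\cal P}^{[2]}=\;\no{\Big(X+\fr{J}{12b_1}\Big)^2
 +\fr{4S(v,v)+2v\cdot\nb J+3\Theta}{12b_1}+\fr{S_{\mu\nu}S^{\mu\nu}}{72b_1^2}} .
\end{equation}

There is a second family of solutions. Define $\sigma_k$ by $\det(1+zA)=\sum_kz^k\sigma_k(A)$. A determinant is an affine function along any rank one direction, so $\sigma_k''=0$. Hence (\ref{Ff}) is also background free for $f=\sigma_2,\sigma_3,\sigma_4$. The classical quantities $\sigma_k(S)$ are well known in conformal geometry \cite{viaclovsky} and are related to the conformal galileons \cite{nrt}.

\section{General Curvature Invariants}

We now solve (\ref{ward}) at arbitrary level, allowing powers of $\phi$. We first reduce the infinitely many conditions to five.

Fix a point $x_0$ and an orthonormal frame there. Call $\hg$ \emph{normal} if $S$ and all its totally symmetrized derivatives vanish at $x_0$. This is Graham's choice of scale; see \cite{fg}. Under a rescaling, the symmetrized tensor of rank $k\ge2$ changes by $-\nb_{(\mu_1}\cdots\nb_{\mu_k)}\om$ plus a polynomial in the curvature and lower derivatives of $\om$. By induction on $k$, for any $\hg$ and any prescribed $\om(x_0)$ and $\nb\om(x_0)$, there is a unique Taylor series $\om$ that makes $e^{2\om}\hg$ normal. Its higher coefficients are polynomial in $\nb\om(x_0)$ and the curvature.

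The rescalings that preserve normality are thus labelled additively by $\om(x_0)$ and $\nb_\mu\om(x_0)$. Their generators are $K_0$ of (\ref{K0}) and four operators $K_\mu$. The $K_\mu$ commute by the group law of $W_\om$. With $l$ in (\ref{K0}) held fixed, they also commute with $K_0$, because $U$ is Weyl invariant.

Suppose $F$ is a rotation invariant expression of level $l$, given on normal metrics and annihilated by these five generators. For a general metric define it as $W_{\om_0}F$, where $\om_0$ is the normalizing rescaling with $\om_0(x_0)=\nb\om_0(x_0)=0$. This is again a polynomial scalar of level $l$. Any other normalizing rescaling differs from $\om_0$ by one of the five residual transformations. The group law therefore shows that the extension is invariant under every $W_\om$, and it is the only such extension. It remains to solve $K_0F=K_\mu F=0$ on normal metrics.

We use as variables $\phi$, $v_\mu$, the higher symmetrized derivatives of $\phi$, and the frame components of the curvature and its derivatives. Give weight 3 to each curvature factor, weight 1 to each differentiated $\phi$, and weight 0 to $\phi$ itself. Saying that an expression is a sum of terms of weight at least $n$ defines a filtration, which is finite at each level. We claim that
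\begin{equation}
 K_0=\fr{(\pd_\phi-\gm)(\pd_\phi-\tilde\gm)}{4b_1}+R_0,\qquad
 K_\mu=-\Big(1-\fr{\pd_\phi}{4b_1}\Big)\fr{\pd}{\pd v^\mu}+R_\mu ,
 \label{Ksplit}
\end{equation}
where $\tilde\gm=4b_1-\gm$, $R_0$ raises the weight, and $R_\mu$ does not lower it.

For $K_0$ this holds because each Taylor coefficient of $U-1$ contains a curvature factor, while a contraction removes at most two differentiated fields. For $K_\mu$, note that on flat space the relevant $\om$ is linear and preserves flatness. The terms of (\ref{ward}) then behave as follows.
\begin{itemize}
\item The variation $\delta^{\hg}_\om$ lowers neither the number of curvature factors nor the number of differentiated fields.
\item The shift $\pd_\om$ is $\pd/\pd v^\mu$ plus terms that remove one field and insert a curvature factor.
\item The kernel $2U\bar\om$ is $\om(x)+\om(y)$ plus terms with a curvature factor.
\end{itemize}
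Together with $\cD[\om(x)+\om(y)]=\pd_\om\pd_\phi$, this proves (\ref{Ksplit}).

Introduce anticommuting variables $c^0$, of weight and level zero, and $c^\mu$, of weight and level one. Then $Q=c^0K_0+c^\mu K_\mu$ satisfies $Q^2=0$. Write $Q=Q_0+Q_1$, where $Q_1=c^0R_0+c^\mu R_\mu$ raises the weight.

On polynomials in $\phi$ times $e^{\gm\phi}$, the operators $\pd_\phi-\tilde\gm$ and $1-\pd_\phi/4b_1$ are invertible, since $\gm\ne\tilde\gm$ and $\kp\ne0$. After these factors are absorbed into the $c$'s, $Q_0$ becomes the exterior derivative on polynomials in the five variables $\phi,v_\mu$. The Poincar\'e lemma supplies an operator $\eta$, preserving weight and level, with
\[
 Q_0\eta+\eta Q_0=1-\pi,\qquad \pi\eta=0 .
\]
Here $\pi$ sets $v_\mu$, the $c$'s and the polynomial variable $\phi$ to zero.

Given $F_*=\pi F_*$, define
\begin{equation}
 F=\sum_{n\ge0}(-\eta Q_1)^nF_* .
 \label{solution}
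\end{equation}
The sum is finite, $\pi F=F_*$, and $F=F_*-\eta Q_1F$. The last relation gives $QF=\eta Q_0Q_1F$. Since $Q^2=Q_0^2=0$, we have $Q_0Q_1=-Q_1Q$, and hence $QF=-\eta Q_1(QF)$. The operator $\eta Q_1$ is nilpotent, so $QF=0$.

Conversely, $QF=0$ and $\pi F=0$ imply $F=\eta Q_0F=-\eta Q_1F$, so $F=0$. The solution with given $F_*$ is therefore unique. It follows that it is rotation invariant when $F_*$ is.

Finally, the Taylor series of any metric is uniquely of the form $e^{2\psi}\hg$, with $\hg$ normal and $\psi(x_0)=\nb\psi(x_0)=0$. This change of variables is polynomial in both directions. The rotation invariant $F_*$ of level $l$ are thus in bijection with the classical scalar invariants $I(g)$ with $l$ derivatives, through
\begin{equation}
 F_*=\pi F_I^{\rm cl},\qquad F^{\rm cl}_I=e^{\gm\phi}\,e^{l\phi/\kp}\,I\big(e^{2\phi/\kp}\hg\big).
\end{equation}
Let $\cO[I]$ be the resulting background free expression. We have shown that \emph{$I\mapsto\cO[I]$ is a linear bijection onto the background free expressions of level $l$ and charge (\ref{charge}).} As $b_1\to\infty$ the generators tend to the classical ones, so $\sqrt{\hg}\,\cO[I]$ tends to $\sqrt g\,I(g)$.

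The same argument applies when the curvature is set to zero. There $F_I^{\rm cl}$ solves the five equations, by (\ref{shift}). By uniqueness, $\cO[I]=F_I^{\rm cl}$ on flat space, and every flat BRST invariant scalar with this level and charge is of this form. This remains true if $\pd^4\phi=0$ is imposed, since the generators preserve that relation and it involves neither $\phi$ nor $v_\mu$.

The dependence on the undifferentiated field can be given in closed form. Write $\cD[U-1]=N_1\pd_\phi+N_2$, where $N_1$ and $N_2$ act only on derivatives of $\phi$. They commute, and by (\ref{U}) each removes at least four derivatives from $\phi$. Equation (\ref{K0}) is quadratic in $\pd_\phi$. It factorizes, and the factor whose root is $\tilde\gm$ up to nilpotent terms is invertible. The other factor gives
\begin{gather}
 \cO[I]=e^{\phi\hat\gm}\big(\cO[I]\big|_{\phi=0}\big),\nonumber\\
 \hat\gm=2b_1-N_1-\sqrt{(2b_1-N_1)^2-2N_2-4b_1(4-l)} .
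 \label{kpz}
\end{gather}
The Riegert charge has become an operator. Since $\hat\gm-\gm$ removes at least four derivatives from $\phi$, at most $l/4$ powers of $\phi$ occur. This completes the proof of (II).

\section{Logarithmic Anomaly}

We next determine when the powers of $\phi$ are unavoidable. Every polynomial in the Ricci tensor is a polynomial $f$ in the Schouten tensor. Let $f$ be homogeneous of degree $m$. Suppose that $F$ is background free, logarithm free, and equal to $e^{\gm\phi}f(\cS)$ on flat space. We allow any curvature terms in $F$, not only those of (\ref{Ff}).

Equation (\ref{K0}) requires $\cD[U-1]F=0$. Take any metric in geodesic coordinates and consider the family $\hg_{\mu\nu}(\epsilon x)$. Along it, $U-1=\epsilon^4u(x-y)+O(\epsilon^5)$, and $F$ tends to its flat value. The coefficient of $\epsilon^4$ gives, by (\ref{Dq}),
\begin{equation}
 \big(u,f''(A)\big)=0
 \label{obstruction}
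\end{equation}
for every symmetric matrix $A$ and every form $u$ arising from a metric.

The equation of motion cannot remove this condition. It is of fourth order and leaves $\pd\phi$ and $\pd\pd\phi$ free. Moreover $\pd^4u=0$, so $\cD[u]$ maps terms that vanish by the flat equation of motion to terms of the same kind.

To see which $u$ arise, take $S^2\times\mathbb R^2$ with a unit sphere. It has $S={\rm diag}(\fr13,\fr13,-\fr16,-\fr16)$, $C_{1212}=C_{3434}=\fr13$, and $C_{ijij}=-\fr16$ for mixed planes. For a unit vector tangent to $\mathbb R^2$ we find $T=\fr1{12}$ and $B=-\fr16$. Both components of $u$ are therefore nonzero, and its rotations span $\cH_4\oplus\xi^2\cH_2$. Hence (\ref{obstruction}) is equivalent to (\ref{cond}). The sufficient condition of Section 4 is also necessary.

We now solve (\ref{cond}). Regard $f$ as a symmetric polynomial in the eigenvalues $a_1,\dots,a_4$, and denote derivatives with respect to them by subscripts. For diagonal $A$ with distinct eigenvalues, second order perturbation theory gives
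\[
 f''(A;\xi)=\sum_if_{ii}\,\xi_i^4+\sum_{i\ne j}\Big(f_{ij}+\fr{f_i-f_j}{a_i-a_j}\Big)\xi_i^2\xi_j^2 .
\]
Condition (\ref{cond}) thus becomes
\begin{equation}
 f_{ii}=\tilde f,\qquad (a_i-a_j)(f_{ij}-\tilde f)+f_i-f_j=0\quad(i\ne j).
\end{equation}
Differentiate the second equation with respect to $a_i$, and use $f_{ii}=\tilde f$ and $f_{iij}=\tilde f_j$. The result is $(a_i-a_j)(\tilde f_j-\tilde f_i)=0$. Hence $\tilde f$ depends only on $\tr A$.

We can then subtract a multiple of $(\tr A)^m$ from $f$ so that all $f_{ii}$ vanish. What remains is symmetric, homogeneous of degree $m$, and at most linear in each eigenvalue. It is a multiple of $\sigma_m$, which is zero for $m>4$.

Therefore \emph{the flat operator $\no{e^{\gm\phi}f(\cS)}$ has a logarithm free, background free extension if and only if}
\begin{equation}
 f(A)=a\,(\tr A)^m+b\,\sigma_m(A)
\end{equation}
for constants $a$ and $b$. This proves (III).

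The first anomalous example is $f=\tr A^3$, for which $f''=6\,\xi^2A(\xi,\xi)$. Using $(q,q')=q(\pd_\xi)q'/24$, we find $12(u,f'')=\fr25B^{\mu\nu}A_{\mu\nu}$. By (\ref{kpz}), $\cO[\tr S^3]$ contains the term
\begin{equation}
 \fr{2}{5\kp^2(2b_1-\gm)}\;\phi\,e^{\gm\phi}B^{\mu\nu}\cS_{\mu\nu},
\end{equation}
up to terms with more than four derivatives on the background. The anomaly vanishes on $M^4$ and on $R\times S^3$, so it cannot be seen on the backgrounds of \cite{h1,h2}.

\section{Remarks on Correlation Functions}

Let the manifold be closed, with Euler number $\chi$, and let the kernel of $\Delta_4$ consist of the constants. Insert operators $\no{F_i}$ of the form (\ref{Ff}), satisfying (\ref{cond}), at distinct points. Assume that their charges add up to $2b_1\chi$.

The product of the insertions and the exponential of the linear term in $-S_{\rm RWZ}$ is then unchanged by a constant shift of $\phi$. Its Wick expansion is consequently unchanged under $G\to G+a(x)+a(y)$, which is the only way a Weyl rescaling affects $G$. We shift $\phi\to\phi-\om$ in the Gaussian integral and use
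\[
 S_{\rm RWZ}(\phi-\om,e^{2\om}\hg)=S_{\rm RWZ}(\phi,\hg)-S_{\rm RWZ}(\om,\hg).
\]
Together with $W_\om F_i=F_i$, this gives
\begin{equation}
 \Big\langle\prod_i\sqrt{\hg}\no{F_i}\Big\rangle\Big|_{\hg\to e^{2\om}\hg}
 =e^{S_{\rm RWZ}(\om,\hg)}\,\Big\langle\prod_i\sqrt{\hg}\no{F_i}\Big\rangle_{\hg},
\end{equation}
where the Gaussian determinant is omitted. The prefactor does not depend on the operators. Ratios of these correlation functions therefore depend only on the conformal class.

In \cite{h1}, following \cite{gl}, correlation functions with a cosmological constant are obtained by inserting $s$ cosmological terms and continuing in $s$. Our result applies to the integrands for each non-negative integer $s$. We do not address the integration over positions or the continuation.

\section{Conclusion}

The operators $\sqrt g R^m$, previously known to be invariant under the conformal group of flat space, have exact background free extensions to all Riemannian four-manifolds. Every other curvature invariant can be quantized as well, if the Riegert charge is replaced by the operator (\ref{kpz}). Flat BRST invariance does not guarantee that an ordinary numerical charge suffices. Among polynomials in the Ricci tensor, it suffices only for the powers of $R$ and for $\sigma_2,\sigma_3,\sigma_4$.

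We have not integrated over the traceless mode, and its loops will give further corrections. The classification in Section 6 concerns local operators without derivatives of the curvature. It remains open to list the logarithm free operators with such derivatives, or modulo total divergences.

\appendix

\section{Singular Part of the Riegert Propagator}

Write $\Delta_4=(\nb^2)^2+V$, where $V$ is of second order. Following \cite{bv}, expand the inverse in $V$ and commute all inverse Laplacians to the right. This gives an asymptotic series $\sum_{k\ge2}D_k(\nb^2)^{-k}$, where $D_2=1$ and $D_k$ is a covariant differential operator of order at most $k-2$. The bound holds because each $V$ raises both $k$ and the order by two, while each commutator raises $k$ by one and the order by at most one.

By the heat kernel expansion, the kernel of $(\nb^2)^{-k}$ is $d^{2k-4}u_k\log d^2$ plus a smooth function, with $u_k$ smooth and locally determined. Applying at most $k-2$ derivatives produces no negative power of $d^2$. This establishes (\ref{H}), with $U=1$ on the diagonal. The Taylor series of the coefficient of $\log d^2$ is unique. It is Weyl invariant because $\sqrt{\hg}\Delta_4$ is invariant and $\log(d_\om^2/d^2)$ is smooth.

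The forms $T(\xi)$ and $\xi^2B(\xi,\xi)$ are also Weyl invariant, so it suffices to prove (\ref{U}) in one scale. We use conformal normal coordinates \cite{lp} centered at $y$, as is done in higher dimensions in \cite{hy}. These are geodesic coordinates of a conformally related metric with $\det\hg=1+O(r^N)$, where $r=|x|$ and $N$ is as large as we wish.

The expansion of the determinant gives, at the origin, $S_{\mu\nu}=0$, $\nb_{(\lambda}S_{\mu\nu)}=0$, $\nb J=0$, and
\begin{equation}
 2S''+r^2J''=-\fr29\tilde T .
 \label{cnc}
\end{equation}
Here $S''=x^\mu x^\nu x^\lambda x^\sigma\nb_\mu\nb_\nu S_{\lambda\sigma}$, $J''=x^\mu x^\nu\nb_\mu\nb_\nu J$, and $\tilde T=T(x)+C^2r^4/16$.

The cyclic identity and the four dimensional identity $C_{\mu\alpha\beta\gamma}C_\nu{}^{\alpha\beta\gamma}=\fr14C^2\hg_{\mu\nu}$ give $\pd^2\tilde T=\fr32C^2r^2$. This shows that $T$ is harmonic.

At the origin $B_{\mu\nu}=\nb^2S_{\mu\nu}-\nb_\mu\nb_\nu J$, and covariant derivatives of $S$ commute to second order. Hence $\pd^2S''=12J''+2B(x,x)$. Applying $\pd^2$ to (\ref{cnc}) yields
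\[
 40J''+4B(x,x)+2r^2\nb^2J=-\fr13C^2r^2 ,
\]
whose solution is
\[
 J''=-\fr1{10}B(x,x)-\fr1{144}C^2r^2 .
\]

On radial functions $\nb^2$ equals the flat Laplacian up to high order, so $\nb^4\log r^2$ is negligible for $r>0$. The remaining part of $\Delta_4$ is $4S^{\mu\nu}\nb_\mu\nb_\nu-2J\nb^2+2\nb J\cdot\nb$. We obtain
\begin{align}
 \Delta_4\log r^2&=-\fr{16\,S(x,x)}{r^4}+\fr{4\,x\cdot\nb J}{r^2}+O(r)
 =-\fr{8S''}{r^4}+\fr{4J''}{r^2}+O(r)\nonumber\\
 &=\fr89\fr{T(x)}{r^4}-\fr45\fr{B(x,x)}{r^2}+O(r).
 \label{Dlog}
\end{align}

The function $\Delta_4(U\log r^2)$ must extend smoothly to the origin. For $p_n\in\cH_n$ and $r>0$,
\begin{align*}
 \pd^4(p_n\log r^2)&=-16n(n+1)\,p_n/r^4,\\
 \pd^4(r^2p_n\log r^2)&=16(n+1)(n+2)\,p_n/r^2 .
\end{align*}
A term of degree one, two or three in $U$ would thus produce an uncancelled negative power of $r$. A term $r^4$ would produce an uncancelled logarithm. For a quartic term $p_4+r^2p_2$, cancellation of (\ref{Dlog}) requires $320\,p_4=\fr89T$ and $192\,p_2=\fr45B$. This is (\ref{U}).

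\section{Weyl Variation and Coincidence Limits of $\Lambda$}

Put $w=\fr14-t^2$. We first hold the curve $z(t)$ fixed. From $\delta S_{\mu\nu}=-\nb_\mu\nb_\nu\om$ and two integrations by parts,
\[
 \delta\Big(\log d^2-\int dt\,w\,S(\dot z,\dot z)\Big)=2\bar\om+\int dt\,w\,\ddot\om=\om(x)+\om(y).
\]

The geodesic also moves, by a vector $n(t)$ that vanishes at the endpoints. The variation of the geodesic equation is
\[
 \ddot n=\dot z^2\,\nb\om-2\dot\om\,\dot z+O(d^2n)=A_0+tA_1+O(d^4),
\]
where $A_0=\xi^2\nb\om-2(\nb_\xi\om)\xi$ and $A_1=\xi^2\nb_\xi\nb\om-2(\nb_\xi^2\om)\xi$. Its solution is $n=-w(\fr12A_0+\fr16tA_1)+O(d^4)$.

Using $\int w\,dt=\fr16$, $\int wt^2dt=\fr1{120}$ and $\int w^2dt=\fr1{30}$, we find that this displacement changes $\Lambda$ by
\begin{align*}
 &-\int dt\,w\,\big\{\nb_nS(\dot z,\dot z)+2S(\dot n,\dot z)\big\}\\
 &\qquad=\fr1{60}\big\{\nb_{A_0}S(\xi,\xi)-\nb_\xi S(A_0,\xi)\big\}+\fr1{180}S(A_1,\xi)+O(d^5).
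\end{align*}
The last braces equal $Y(\xi,\xi,A_0)=\xi^2Y(\xi,\xi,\nb\om)$, since $Y$ is antisymmetric in its last two indices. The term of (\ref{L}) that is quadratic in $S$ varies by $-\fr1{180}S(A_1,\xi)+O(d^5)$. Adding the three contributions proves (\ref{dLambda}).

For the coincidence limits, expand in geodesic coordinates about $y$:
\begin{align*}
 L={}&-\fr16S(x,x)-\fr1{12}\nb_xS(x,x)-\fr1{40}\nb_x^2S(x,x)\\
 &+\fr1{360}\big\{x^2S_{\mu\lambda}S^\lambda{}_\nu x^\mu x^\nu-2S(x,x)^2\big\}+O(x^5).
\end{align*}
Let brackets denote $x=y$, and let primes denote derivatives at $y$. Then $[L]=[\nb L]=0$ and
\[
 [\nb_\mu\nb_\nu L]=-\fr13S_{\mu\nu},\qquad [\nb_\mu\nb^2L]=-\fr12\nb_\mu J .
\]
In these coordinates $[\nb^4L]=[\pd^4L]-\fr23R^{\mu\nu}[\pd_\mu\pd_\nu L]$, which gives
\[
 [\nb^4L]=-\fr35\nb^2J+\fr{22}{45}S_{\mu\nu}S^{\mu\nu}+\fr8{45}J^2 .
\]
The rule $[\nb'M]=\nb[M]-[\nb M]$, valid for any two-point function $M$, now yields
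\begin{gather*}
 [\nb_\mu\nb'_\nu L]=\fr13S_{\mu\nu},\qquad [\nb^2L]=-\fr13J,\qquad [\nb'_\mu\nb^2L]=\fr16\nb_\mu J,\\
 [\nb'^2\nb^2L]=\fr23\nb^2J+[\nb^4L]=\Theta .
\end{gather*}
Inserting these in the definition of $\cD[L]$ gives (\ref{DL}).

\end{document}
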